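\documentclass{amsart}
\usepackage{a4wide,hyperref}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nchi}{{\raise.3ex\hbox{$\chi$}}}
\newcommand{\lims}{\varlimsup}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Sob}{{\rm S}}
\newcommand{\Ldiv}{L^0_{\rm div}(T\X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
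\newtheorem{remark}[theorem]{Remark}

\title[Kirchheim's formula on metric measure spaces]{Kirchheim's formula for Sobolev maps on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gigli, Pasqualetto and Soultanis defined the differential of a metric valued Sobolev map and showed that, for Lipschitz maps on $\R^d$, its norm is Kirchheim's metric differential. We extend this to all Sobolev maps on all metric measure spaces, with a test plan in place of straight lines, and we determine exactly the vector fields for which the extension holds. It holds for every measurable vector field if and only if the Sobolev space of the source is reflexive. An example of the obstruction also shows that Lipschitz functions need not be norm dense in the Sobolev space of a compact metric measure space.
\end{abstract}
\maketitle
\tableofcontents

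\section{Introduction and main results}
\subsubsection*{Background and setting}
Let $(\X,\sfd_\X,\mm)$ be a metric measure space, $(\Y,\sfd_\Y)$ a complete and separable metric space and $p\in(1,\infty)$. A map $u:\X\to\Y$ is in the Sobolev class $\Sob^p(\X,\Y)$ if its compositions with $1$-Lipschitz functions are Sobolev and have a common weak upper gradient in $L^p(\mm)$, the least of which is denoted by $|Du|$. In \cite{GPS}, Gigli, Pasqualetto and Soultanis attached to such a map a differential $\d u$. It is a linear operator on the module $L^0(T\X)$ of measurable vector fields, and its operator norm is $|Du|$.

This operator is defined by duality with the Sobolev functions on $(\Y,\sfd_\Y,u_*(|Du|^p\mm))$, so it is not evident that $|\d u(v)|$ is the rate at which $u$ stretches distances in the direction $v$. The link with distances is the consistency theorem \cite[Theorem 4.7]{GPS}: if $\X$ is $\R^d$ with the Lebesgue measure, $u$ is Lipschitz and $v$ is constant, then
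\begin{equation}\label{eq:kir}
|\d u(v)|(x)=\lim_{t\downarrow0}\frac{\sfd_\Y\big(u(x+tv),u(x)\big)}{t}\qquad\text{for a.e.\ }x.
\end{equation}
The right hand side is Kirchheim's metric differential \cite{Kir}, and we refer to \eqref{eq:kir} as Kirchheim's formula.

\bigskip

The left hand side of \eqref{eq:kir} makes sense without any of the three assumptions. We therefore ask: \emph{on which spaces, and for which vector fields, is $|\d u(v)|$ the limit of the difference quotients of $u$?}

\bigskip

Two kinds of answers are available. The first uses charts. Sobolev maps on Euclidean domains are approximately metrically differentiable (see \cite{LW} and the references therein). Gigli and Tyulenev \cite{GT2} extended this, together with the comparison with $\d u$, to strongly rectifiable spaces satisfying doubling and Poincar\'e conditions. For Lipschitz maps on differentiability spaces, Cheeger, Kleiner and Schioppa \cite{CKS} constructed a seminorm on the tangent bundle which computes speeds along generic curve fragments. The second kind of answer, which goes back to Korevaar and Schoen \cite{KS}, replaces $x+tv$ by the flow of $v$. Gigli and Tyulenev \cite{GT1} developed it on ${\sf RCD}$ spaces by means of regular Lagrangian flows, which require control of the divergence and of the covariant derivative of $v$.

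On a general space there are neither charts nor flows. What is known is that one can issue curves in the direction of a gradient (Gigli \cite{G15}, see also \cite{LPR}), and that solutions of the continuity equation are superpositions of integral curves (Ambrosio--Trevisan \cite{AT}, Stepanov--Trevisan \cite{ST}). Neither result applies to a vector field which is merely measurable.

\subsubsection*{Kirchheim's formula along a test plan}
We answer the question with no assumption on the source, the target or the Sobolev map. Let $\Ldiv$ be the closure in $L^0(T\X)$ of the vector fields having a divergence. Its elements need not have a divergence in any sense, nor be integrable. Our main result, Theorem \ref{thm:main}, gives for each $v\in\Ldiv$ a test plan $\pi$, whose initial distribution is equivalent to $\mm$, such that
\begin{equation}\label{eq:intro}
\d f(v)(\gamma_0)=\lim_{t\downarrow0}\frac{f(\gamma_t)-f(\gamma_0)}t,\qquad\qquad
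|\d u(v)|(\gamma_0)=\lim_{t\downarrow0}\frac{\sfd_\Y\big(u(\gamma_t),u(\gamma_0)\big)}{t}.
\end{equation}
A single plan serves for all $f\in\Sob^p(\X)$, all targets $\Y$ and all $u\in\Sob^p(\X,\Y)$. The limits hold in $L^1(\pi)$ and, disregarding a negligible set of times, along $\pi$-a.e.\ curve. The theorem also contains the converse: if $v\notin\Ldiv$, then no such plan satisfies the second identity for all $u$. As a consequence (Corollary \ref{cor:refl}):
\begin{center}
\emph{Kirchheim's formula holds for every $v\in L^0(T\X)$ if and only if $W^{1,p}(\X)$ is reflexive.}
\end{center}
This covers every measurable vector field on every space which is metrically doubling \cite{ACM} or has finite Hausdorff dimension \cite{EBS}, whatever the measure. For $p=2$ it also covers all infinitesimally Hilbertian spaces, among them the ${\sf RCD}(K,\infty)$ ones. On $\R^d$ it yields \eqref{eq:kir} itself, for every Radon measure and every vector field (Corollary \ref{cor:rd}).

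The heart of the proof is the construction of the curves in Section \ref{se:curves}. We place $v$ on the bottom face of $\X\times[0,1]$ and spread over the other levels the increments of a sequence of fields with divergence converging to $v$. Adding a suitable vertical component produces a divergence-free field, to which the superposition principle of \cite{AT} applies. The use of an extra dimension and of shift invariant measures on curves goes back to Smirnov \cite{Sm} and Paolini--Stepanov \cite{PS}. Completing a current to one without boundary is an idea of Alberti--Marchese \cite{AM}. For metric $1$-currents, completions of this type and representations by curve \emph{fragments} are found in \cite{BCTVW} and \cite{ARB}; see also the earlier work of Schioppa \cite{Sch}. Fragments are adequate for Lipschitz functions. To differentiate all Sobolev maps at once we produce whole curves in $\X$, with bounded compression and finite energy.

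\subsubsection*{The non-reflexive case}
For maps of bounded deformation, \cite{GPS} compares $\d u$ with an earlier differential $\hat\d u$ and proves that $|\hat\d u(v)|=|\d u(v)|$ under a reflexivity assumption. We show that the equality always holds for $v\in\Ldiv$, and that it is false in general: Theorem \ref{thm:example} gives an isometric embedding of compact spaces and a vector field with $\hat\d u(v)=0$ and $|\d u(v)|=1$. On the source of this map, Lipschitz functions are not norm dense in $W^{1,p}$. Whether this can happen was left open in \cite[Section 7.2.2]{AILP1} and \cite{AILP2}; see also \cite[Remark 8.3]{BB}. By contrast, Lipschitz functions are always dense in energy \cite{AGS}, and continuous Sobolev functions are always dense in norm \cite{EBPC}.

\section{Preliminaries}\label{se:pre}
We take for granted the basic theory of Sobolev functions on metric measure spaces (\cite{AGS}, \cite{G15}, \cite{AILP1}) and of normed modules (\cite{G18}, and \cite{AILP2} for general exponents), and list the facts which enter the proofs.

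In the whole paper $(\X,\sfd_\X)$ and $(\Y,\sfd_\Y)$ are complete and separable, and $\mm$ is a non-zero Radon measure on $\X$ which is finite on bounded sets. The exponents $p,q\in(1,\infty)$ are conjugate. We write $\LIP(\X)$ and $\LIP_{bs}(\X)$ for the Lipschitz functions and for those with bounded support, and $\lip_a(f)(x):=\inf_{r>0}\Lip(f|_{B_r(x)})$. The class $\Sob^p(\X)$ consists of the functions in $L^0(\mm)$ having a minimal weak upper gradient $|Df|\in L^p(\mm)$, and $W^{1,p}(\X):=\Sob^p(\X)\cap L^p(\mm)$. Weak upper gradients are lower semicontinuous:
\begin{equation}\label{eq:lsc}
f_n\to f\ \ \mm\text{-a.e.},\quad |Df_n|\leq G_n,\quad G_n\to G\text{ in }L^p(\mm)\qquad\Rightarrow\qquad f\in\Sob^p(\X),\quad|Df|\leq G.
\end{equation}
Moreover, Lipschitz functions are dense in energy:
\begin{equation}\label{eq:energy}
\text{for $f\in W^{1,p}(\X)$ there are $f_n\in\LIP_{bs}(\X)$ with $f_n\to f$ and $\lip_a(f_n)\to|Df|$ in $L^p(\mm)$.}
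\end{equation}

The differential $\d:\Sob^p(\X)\to L^0(T^*\X)$ is linear and closed, satisfies $|\d f|=|Df|$ and obeys the Leibniz and chain rules. It is \emph{local}: $\d f=\d g$ a.e.\ on $\{f=g\}$. The tangent module $L^0(T\X)$ is the module dual of $L^0(T^*\X)$, and $L^q(T\X)$ is the Banach dual of $L^p(T^*\X)$. A linear map $L:W^{1,p}(\X)\to L^0(\mm)$ with $|Lf|\leq|Df|$ has the form $Lf=\d f(v)$ for some $v\in L^0(T\X)$ with $|v|\leq1$.

A field $b\in L^q(T\X)$ belongs to $D(\Div)$ if there is a function $\Div b\in L^q(\mm)$ such that
\begin{equation}\label{eq:div}
\int\d f(b)\,\d\mm=-\int f\Div b\,\d\mm\qquad\forall f\in W^{1,p}(\X).
\end{equation}
If in addition $\zeta\in\LIP_{bs}(\X)$, then $\zeta b\in D(\Div)$ and $\Div(\zeta b)=\zeta\Div b+\d\zeta(b)$. For the field $\zeta b$, identity \eqref{eq:div} also holds for every bounded $f\in\Sob^p(\X)$, because $\zeta f\in W^{1,p}(\X)$. We put
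\[
\Ldiv:=\text{the closure of $D(\Div)$ in $L^0(T\X)$}.
\]

Let $\e_t(\gamma):=\gamma_t$. A \emph{test plan} is a probability measure $\pi$ on $C([0,1],\X)$, concentrated on absolutely continuous curves, such that $\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\pi<\infty$ and $(\e_t)_*\pi\leq C\mm$ for some $C$ and all $t$.

We say that $(\tilde h_n)$ are \emph{tail averages} of $(h_n)$ if each $\tilde h_n$ is a finite convex combination of the $h_k$ with $k\geq n$. On a $\sigma$-finite measure space,
\begin{equation}\label{eq:mazur}
\text{if $\textstyle\sup_n|h_n|<\infty$ a.e., then suitable tail averages of $(h_n)$ converge a.e.}
\end{equation}
This is Mazur's lemma in $L^2$ of an equivalent measure for which $\sup_n|h_n|$ is square integrable. We shall also use that a convergent sequence in $L^p$ has a subsequence which converges a.e.\ and is dominated by a function in $L^p$.

\bigskip

We now recall the construction of \cite{GPS}. It is written there for $p=2$ and, as noted by its authors, works for every $p\in(1,\infty)$. A Borel map $u:\X\to\Y$ is in $\Sob^p(\X,\Y)$ if for some $G\in L^p(\mm)$ and all $\varphi\in\LIP(\Y)$ we have $\varphi\circ u\in\Sob^p(\X)$ and $|D(\varphi\circ u)|\leq\Lip(\varphi)G$. The least such $G$ is $|Du|$, and by \cite[Lemma 3.2]{GPS}
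\begin{equation}\label{eq:lipa}
|D(\varphi\circ u)|\leq\lip_a(\varphi)\circ u\,|Du|\qquad\mm\text{-a.e.}
\end{equation}
Write $\sfd_y:=\sfd_\Y(\cdot,y)$. If $(y_n)$ is dense in $\Y$ and $\varphi\in\LIP(\Y)$, then
\begin{equation}\label{eq:inf}
\varphi_N:=\min_{n\leq N}\big(\varphi(y_n)+\Lip(\varphi)\,\sfd_{y_n}\big)\quad\text{decreases pointwise to }\varphi.
\end{equation}
Together with \eqref{eq:lsc} and locality, this gives a criterion for a Borel map $u$ and a function $G\in L^p(\mm)$:
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{if every $\sfd_y\circ u$ is a countable supremum of functions $h\in\Sob^p(\X)$ with $|Dh|\leq G$,}\\
\text{then $u\in\Sob^p(\X,\Y)$.}
\end{gathered}
\end{equation}
Given $u\in\Sob^p(\X,\Y)$, let $\mu:=u_*(|Du|^p\mm)$, a finite measure, and let $\d_\mu$ be the differential on $(\Y,\sfd_\Y,\mu)$. We need \cite[Proposition 3.3]{GPS} in the following form.

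\begin{proposition}\label{prop:compo}
Let $f\in\Sob^p(\Y,\sfd_\Y,\mu)$ be bounded. Then there are $g\in\Sob^p(\X)$ and $(f_n)\subset\LIP(\Y)$ with
\[
f_n\circ u\to g\ \ \mm\text{-a.e.},\qquad\sup_n\lip_a(f_n)\in L^p(\mu),\qquad\lims_n\lip_a(f_n)\leq|\d_\mu f|\ \ \mu\text{-a.e.}
\]
Moreover $g=f\circ u$ a.e.\ on $\{|Du|>0\}$ and $|\d g|\leq|\d_\mu f|\circ u\,|Du|$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:energy} in $(\Y,\sfd_\Y,\mu)$, truncate and pass to a subsequence. We get equibounded functions $f_n$ converging to $f$ $\mu$-a.e.\ and satisfying both conditions on $\lip_a(f_n)$. These properties pass to tail averages, so by \eqref{eq:mazur} we can assume that $f_n\circ u$ has an $\mm$-a.e.\ limit $g$. The remaining claims follow from the definition of $\mu$, \eqref{eq:lipa} and \eqref{eq:lsc}, with $G_n:=\sup_{k\geq n}\lip_a(f_k)\circ u\,|Du|$.
\end{proof}

By locality, $\d g$ is determined by $f$. For $v\in L^0(T\X)$, the object $\d u(v)$ of \cite[Definition 3.4]{GPS} is the element of the dual of the pullback module $u^*L^0_\mu(T^*\Y)$, extended by zero on $\{|Du|=0\}$, which sends $[u^*\d_\mu f]$ to $\d g(v)$. The elements $[u^*\d_\mu f]$ with $f$ bounded form a generating vector subspace. Hence $|\d u(v)|$ is the least non-negative $M\in L^0(\mm)$ such that
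\begin{equation}\label{eq:normdu}
|\d g(v)|\leq M\,|\d_\mu f|\circ u\quad\mm\text{-a.e.\ on }\{|Du|>0\},\qquad\text{for all $f,g$ as in Proposition \ref{prop:compo}}.
\end{equation}
This description is all we shall use. If $f$ is Lipschitz then $\d g=\d(f\circ u)$, so by truncation
\begin{equation}\label{eq:easy}
|\d(\varphi\circ u)(v)|\leq|\d u(v)|\leq|Du|\,|v|\qquad\text{for every $1$-Lipschitz }\varphi:\Y\to\R.
\end{equation}

\begin{remark}\label{rem:real}{\rm
For $\Y=\R$, the quantity just described is the absolute value of the usual pairing between the differential of $u$ and $v$ (\cite[Theorem 4.2]{GPS}). One inequality is \eqref{eq:easy}. For the other, the chain rule gives $\d(f_n\circ u)=a_n\,\d u$ with $|a_n|\leq\lip_a(f_n)\circ u$. By \eqref{eq:mazur}, dominated convergence and the closure of $\d$, we get $\d g=a\,\d u$ with $|a|\leq|\d_\mu f|\circ u$ on $\{|Du|>0\}$.
}\fr\end{remark}

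\section{Closable vector fields}\label{se:clos}
We first describe $\Ldiv$ by a continuity property.

\begin{definition}[Closable vector field]
A sequence $(f_n)\subset\Sob^p(\X)$ \emph{converges with domination} to $f\in\Sob^p(\X)$ if $f_n\to f$ $\mm$-a.e.\ and $\sup_n|Df_n|\in L^p(\mm)$. A field $v\in L^0(T\X)$ is \emph{closable} if, for every such sequence, $\lim_n\d f_n(v)=\d f(v)$ holds $\mm$-a.e.\ on the set where the limit exists.
\end{definition}

If $v$ is closable, so is $\nchi_Av$ for every Borel set $A$. Convergence with domination passes to tail averages. Thus, if $v$ is closable and $f_n\to f$ with domination, \eqref{eq:mazur} provides tail averages with $\d\tilde f_n(v)\to\d f(v)$ a.e. In particular
\begin{equation}\label{eq:limsup}
|\d f(v)|\leq\lims_n|\d f_n(v)|\qquad\mm\text{-a.e.}
\end{equation}
The failure of closability will be used in the following form.

\begin{lemma}\label{le:fail}
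If $v\in L^0(T\X)$ is not closable, there are a Borel set $A$ with $\mm(A)>0$, a Borel function $h$ with $|h|\geq1$ on $A$, and $(f_n)_{n\geq1}\subset\Sob^p(\X)$ such that
\[
|f_n|\leq4^{-n}\text{ on }\X,\qquad G:=\sup_n|Df_n|\in L^p(\mm),\qquad\d f_n(v)\to h\quad\mm\text{-a.e.\ on }A.
\]
We can also require that $A$ is bounded and that, on $A$, $|v|$ is bounded and $h$ has constant sign.
\end{lemma}
\begin{proof}
Take a sequence violating the definition, subtract its limit and multiply by a large constant. For a suitable $A$ this gives all the claims, except that in place of $|f_n|\leq4^{-n}$ we only have $f_n\to0$ a.e. By the Borel--Cantelli lemma, applied to a finite measure equivalent to $\mm$, we can pass to a subsequence such that at a.e.\ point $|f_n|<4^{-n}$ for large $n$. Now truncate $f_n$ at $\pm4^{-n}$. By locality this does not affect the limit of $\d f_n(v)$.
\end{proof}

The equivalence between the reflexivity of $W^{1,p}(\X)$ and the density of fields with divergence is due to Ambrosio, Ikonen, Lu\v ci\'c and Pasqualetto \cite{AILP2}. We include the short argument in the next proof, to have it in the present terminology.

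\begin{proposition}\label{prop:clos}
A field $v\in L^0(T\X)$ is closable if and only if $v\in\Ldiv$. Every closable field in $L^q(T\X)$ is a limit in $L^q(T\X)$ of elements of $D(\Div)$. Finally, $\Ldiv=L^0(T\X)$ if and only if $W^{1,p}(\X)$ is reflexive.
\end{proposition}
\begin{proof}\ \\
\noindent{\bf Fields in $\Ldiv$ are closable.} Suppose that $v\in\Ldiv$ is not, and take $A,h,f_n,G$ from Lemma \ref{le:fail}. For $b\in D(\Div)$ and $\zeta\in\LIP_{bs}(\X)$ we have
\[
\int\zeta\,\d f_n(b)\,\d\mm=-\int f_n\Div(\zeta b)\,\d\mm\to0.
\]
Since $|\d f_n(b)|\leq G|b|\in L^1(\mm)$ and $\LIP_{bs}(\X)$ is dense in $L^1(G|b|\mm)$, it follows that $\int_E\d f_n(b)\,\d\mm\to0$ for every Borel set $E$. By Egorov's theorem, after shrinking $A$ there are $b_k\in D(\Div)$ with $|b_k-v|\to0$ uniformly on $A$. Then for every $k$
\[
\mm(A)\leq\Big|\int_Ah\,\d\mm\Big|=\lim_n\Big|\int_A\d f_n(v-b_k)\,\d\mm\Big|\leq\sup_A|v-b_k|\int_AG\,\d\mm,
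\]
which is absurd for large $k$.

\noindent{\bf Approximation of closable fields.} Let $w\in L^q(T\X)$ be closable and $\eps>0$. We claim that for some $C>0$
\begin{equation}\label{eq:interp}
\int\d f(w)\,\d\mm\leq\eps\|\d f\|_{L^p}+C\|f\|_{L^p}\qquad\forall f\in W^{1,p}(\X).
\end{equation}
Otherwise there are $f_n$ with $\int\d f_n(w)\,\d\mm=1$, $\|\d f_n\|_{L^p}\leq1/\eps$ and $\|f_n\|_{L^p}\leq1/n$. By Mazur's lemma some tail averages of $(|Df_n|)$ converge in $L^p(\mm)$. A subsequence of the corresponding tail averages of $(f_n)$ then converges to $0$ with domination. Averaging once more we get $\d\tilde f_n(w)\to0$ a.e., hence in $L^1(\mm)$ by dominated convergence. This contradicts $\int\d\tilde f_n(w)\,\d\mm=1$.

By \eqref{eq:interp} and the Hahn--Banach theorem in $L^p(T^*\X)\times L^p(\mm)$, there are $z\in L^q(T\X)$ with $\|z\|_{L^q}\leq\eps$ and $k\in L^q(\mm)$ such that $\int\d f(w)\,\d\mm=\int\big(\d f(z)+fk\big)\,\d\mm$ for all $f\in W^{1,p}(\X)$. Thus $w-z\in D(\Div)$, which proves the second statement. A general closable $v$ is the $L^0$-limit of the closable fields $\nchi_{A_n}v\in L^q(T\X)$, where $A_n:=B_n(\bar x)\cap\{|v|\leq n\}$ and $\bar x\in\X$ is fixed. Hence $v\in\Ldiv$.

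\noindent{\bf Reflexivity.} Suppose that $W^{1,p}(\X)$ is reflexive and that some $v$ is not closable. Take $A,h,f_n$ from Lemma \ref{le:fail} and $\zeta\in\LIP_{bs}(\X)$ equal to $1$ on $A$. The sequence $(\zeta f_n)$ is bounded in $W^{1,p}(\X)$ and tends to $0$ in $L^p(\mm)$, hence it tends to $0$ weakly in $W^{1,p}(\X)$. So $\int_Ah\,\d\mm=\lim_n\int_A\d(\zeta f_n)(v)\,\d\mm=0$, a contradiction.

Conversely, let all fields be closable. Then $D(\Div)$ is dense in $L^q(T\X)$, so the functionals $f\mapsto\int fk\,\d\mm$ with $k\in L^q(\mm)$ are norm dense in the dual of $W^{1,p}(\X)$. A bounded sequence in $W^{1,p}(\X)$ has a subsequence converging weakly in $L^p(\mm)$, and the limit is in $W^{1,p}(\X)$ by Mazur's lemma and \eqref{eq:lsc}. By the density just noted, the subsequence converges weakly in $W^{1,p}(\X)$. This gives reflexivity.
\end{proof}

Metric derivatives are classically computed through distance functions, see \cite{A90} and \cite{CKS}. The same recipe computes $|\d u(v)|$ exactly when $v$ is closable.

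\begin{theorem}\label{thm:dist}
Let $v\in L^0(T\X)$ be closable, $u\in\Sob^p(\X,\Y)$ and $(y_n)$ dense in $\Y$. Then
\begin{equation}\label{eq:dist}
|\d u(v)|=\sup_n|\d(\sfd_{y_n}\circ u)(v)|\qquad\mm\text{-a.e.}
\end{equation}
If $v$ is not closable, there are a compact space $\Y$ and $u\in\Sob^p(\X,\Y)$ for which \eqref{eq:dist} fails for every choice of $(y_n)$.
\end{theorem}
\begin{proof}\ \\
\noindent{\bf $v$ is closable.} Call $M$ the right hand side of \eqref{eq:dist}. By \eqref{eq:easy} we have $M\leq|\d u(v)|$. Let $\varphi\in\LIP(\Y)$ and let $\varphi_N$ be as in \eqref{eq:inf}. Locality gives $|\d(\varphi_N\circ u)(v)|\leq\Lip(\varphi)M$, and $\varphi_N\circ u\to\varphi\circ u$ with domination. Hence $|\d(\varphi\circ u)(v)|\leq\Lip(\varphi)M$ by \eqref{eq:limsup}.

We localize this bound as in \cite[Lemma 3.2]{GPS}. Let $U$ be an open ball with rational radius centered at some $y_n$. Applying the bound to a McShane extension of $\varphi|_U$ we get $|\d(\varphi\circ u)(v)|\leq\Lip(\varphi|_U)M$ a.e.\ on $u^{-1}(U)$. These balls form a countable basis, so
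\[
|\d(\varphi\circ u)(v)|\leq M\,\lip_a(\varphi)\circ u\qquad\mm\text{-a.e.}
\]
Now let $f,g,f_n$ be as in Proposition \ref{prop:compo}. By \eqref{eq:lipa} and the definition of $\mu$, the functions $f_n\circ u$ converge to $g$ with domination. Using \eqref{eq:limsup} again,
\[
|\d g(v)|\leq M\,\lims_n\lip_a(f_n)\circ u\leq M\,|\d_\mu f|\circ u\qquad\mm\text{-a.e.\ on }\{|Du|>0\}.
\]
Thus $M$ satisfies \eqref{eq:normdu}, and $|\d u(v)|\leq M$.

\noindent{\bf $v$ is not closable.} Take $A,h,f_n$ from Lemma \ref{le:fail} and fix $k\geq1$. Let $\Y$ be the set of real sequences $y=(y^n)_{n\geq k}$ having a limit $y^\infty\in[-1,1]$ with $|y^n-y^\infty|\leq4^{-n}$ for all $n$. It is compact for the distance
\[
\sfd_\Y(y,z):=\sup_{n\geq k}\,(1+2^{-n})|y^n-z^n|.
\]
This supremum is always attained. Indeed, its terms converge to $a:=|y^\infty-z^\infty|$, and if $a>0$ they are at least $(1+2^{-n})(a-2\cdot4^{-n})>a$ for large $n$.

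The map $u:=(f_n-f_k)_{n\geq k}$ is in $\Sob^p(\X,\Y)$ by \eqref{eq:crit}. Since the supremum is attained, locality gives
\[
|\d(\sfd_y\circ u)(v)|\leq2\sup_{n\geq k}|\d f_n(v)-\d f_k(v)|\quad\mm\text{-a.e.}\qquad\forall y\in\Y.
\]
On the other hand $y\mapsto y^\infty$ is $1$-Lipschitz, so $|\d u(v)|\geq|\d f_k(v)|$ by \eqref{eq:easy}. As $k\to\infty$, a.e.\ on $A$ the upper bound tends to $0$ and the lower bound tends to $|h|\geq1$. So \eqref{eq:dist} fails if $k$ is large.
\end{proof}

\section{Curves tangent to a vector field}\label{se:curves}
\subsection{Stationary superposition}
Let $\R^\infty$ be the space of real sequences with the product topology. By a \emph{cylindrical function} we mean a bounded $C^1$ function of finitely many coordinates, with bounded derivatives. We use the time independent case of \cite[Theorem 7.1]{AT}.

\begin{theorem}[Ambrosio--Trevisan]\label{thm:AT}
Let $\hat\sigma$ be a finite non-zero Borel measure on $\R^\infty$ and $c=(c^i):\R^\infty\to\R^\infty$ a Borel map with $c^i\in L^1(\hat\sigma)$ for all $i$. Assume that $\int\sum_ic^i\partial_i\psi\,\d\hat\sigma=0$ for every cylindrical function $\psi$. Then there is a measure $\hat\eta$ on $C([0,1],\R^\infty)$, with $(\e_t)_*\hat\eta=\hat\sigma$ for all $t$, which is concentrated on curves $\xi$ satisfying
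\begin{equation}\label{eq:ode}
\xi^i_t-\xi^i_0=\int_0^tc^i(\xi_r)\,\d r\qquad\text{for all $i$ and $t$}.
\end{equation}
\end{theorem}

To differentiate at time $0$, and not just at almost every time, we want $\hat\eta$ to be invariant under the shifts $(\theta_r\xi)_t:=\xi_{t+r}$. This follows from a standard fixed point argument.

\begin{lemma}\label{le:stat}
In Theorem \ref{thm:AT} one can replace $[0,1]$ by $[0,\infty)$ and require that $(\theta_r)_*\hat\eta=\hat\eta$ for all $r\geq0$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the convex set of measures on $C([0,\infty),\R^\infty)$ whose time marginals all equal $\hat\sigma$ and which are concentrated on solutions of \eqref{eq:ode}. It is not empty: disintegrate the measure of Theorem \ref{thm:AT} with respect to $\e_0$ and concatenate copies of it as a Markov chain.

The set $\mathcal K$ is tight. Indeed, the law of $\xi_0$ is fixed, and for $t,t'\leq T$ and $N>0$ a solution satisfies
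\[
|\xi^i_t-\xi^i_{t'}|\leq N|t-t'|+\int_0^T(|c^i|-N)^+(\xi_r)\,\d r.
\]
The integral of the last term against any element of $\mathcal K$ is $T\int(|c^i|-N)^+\,\d\hat\sigma$, which tends to $0$ as $N\to\infty$. So the laws of each coordinate $\xi^i$ are tight, and this suffices.

The set $\mathcal K$ is also weakly closed. The condition on the marginals passes to weak limits. Among measures with these marginals, $\mathcal K$ is the common zero set of the functionals
\[
\hat\eta\quad\mapsto\quad\int1\wedge\Big|\xi_t^i-\xi_0^i-\int_0^tc^i(\xi_r)\,\d r\Big|\,\d\hat\eta(\xi).
\]
Replacing $c^i$ by a bounded continuous function $\tilde c$ changes the functional by at most $t\|c^i-\tilde c\|_{L^1(\hat\sigma)}$. Hence it is a uniform limit of weakly continuous functionals.

The maps $(\theta_r)_*$ are commuting, continuous and affine, and they send the compact convex set $\mathcal K$ into itself. The Markov--Kakutani theorem gives a common fixed point.
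\end{proof}

\subsection{Lifting to a divergence-free field}
The next result produces a random motion which preserves $\mm$ on a bounded set and which, at any given time, has a prescribed closable field as its velocity with probability close to one.

\begin{theorem}\label{thm:flow}
Let $A\subset\X$ be a bounded Borel set with $\mm(A)>0$, put $B:=\{\sfd_\X(\cdot,A)\leq1\}$ and let $\eps>0$. Let $w\in L^q(T\X)$ be closable and vanish outside $A$. Then there are
\begin{itemize}
\item[-] a measure $\lambda$ on $[0,1]$ with $\lambda(\{0\})=1$ and $\lambda((0,1])=\eps$,
\item[-] a bounded, countably valued Borel map $[0,1]\ni s\mapsto V_s\in L^q(T\X)$ with $V_0=w$,
\item[-] a shift invariant measure $\eta$ on $C([0,\infty),B\times[0,1])$, with all time marginals equal to $\sigma:=\mm|_B\otimes\lambda$,
\end{itemize}
having the following properties. Write $|V|(x,s):=|V_s|(x)$ and $Vf(x,s):=\d f(V_s)(x)$. For $\eta$-a.e.\ $\omega=(\gamma,\tau)$ the curve $\gamma$ is locally absolutely continuous with
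\begin{equation}\label{eq:speed}
|\dot\gamma_r|\leq|V|(\omega_r)\qquad\text{for a.e.\ }r.
\end{equation}
Moreover, for every $f\in\Sob^p(\X)$ and $t\geq0$,
\begin{equation}\label{eq:ftc}
f(\gamma_t)-f(\gamma_0)=\int_0^tVf(\omega_r)\,\d r\qquad\text{for $\eta$-a.e.\ }\omega.
\end{equation}
\end{theorem}
\begin{proof}\ \\
\noindent{\bf The lifted field.} By Proposition \ref{prop:clos} there are $b_k\in D(\Div)$, $k\geq1$, with $\|b_k-w\|_{L^q}\leq2^{-k}$. We multiply them by $(1-\sfd_\X(\cdot,A))^+$, which preserves this bound. Then $b_k$ and $\Div b_k$ vanish outside $B$, and \eqref{eq:div} holds for $b_k$ and all bounded $f\in\Sob^p(\X)$. Put $b_0:=0$ and choose numbers $\ell_k>0$ with
\begin{equation}\label{eq:ell}
\sum_{k\geq0}\ell_k=1,\qquad\sum_{k\geq0}\ell_k\big(\|\Div b_k\|_{L^1}+\|\Div b_{k+1}\|_{L^1}\big)<\infty.
\end{equation}
Let $s_k:=\sum_{j\geq k}\ell_j$ and $I_k:=(s_{k+1},s_k]$. Let $b:(0,1]\to D(\Div)$ be affine on each $\bar I_k$ with $b(s_k)=b_k$. Thus $b(1)=0$, and $b(s)\to w$ in $L^q(T\X)$ as $s\downarrow0$. For $s\in I_k$ define
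\[
\rho(s):=\frac{\eps\,2^{-k-1}}{\ell_k},\qquad V_s:=\frac{2^{k+1}}\eps(b_k-b_{k+1}),\qquad\beta(\cdot,s):=-\frac{\Div b(s)}{\rho(s)},
\]
so that $b'(s)=\rho(s)V_s$ in the interior of $I_k$. Put also
\[
\lambda:=\delta_0+\rho\,\mathcal L^1|_{(0,1]},\qquad V_0:=w,\qquad\beta(\cdot,0):=0.
\]
Then $\lambda((0,1])=\eps$, and $\|V_s\|_{L^q}\leq3/\eps$ on $I_k$ for all $k\geq1$. Every $V_s$ is closable by Proposition \ref{prop:clos}. Moreover $|V|\in L^q(\sigma)$, and $\beta\in L^1(\sigma)$ by \eqref{eq:ell}.

\noindent{\bf The field $(V,\beta)$ is divergence-free.} Let $(x_i)_{i\geq1}$ be dense in $B$, let $R>{\rm diam}(B)$ and put $J_i:=R\wedge\sfd_\X(\cdot,x_i)$. These functions are $1$-Lipschitz and equal to $R$ outside a common bounded set $B'$, so they are in $\Sob^p(\X)$. Also,
\begin{equation}\label{eq:J}
\sfd_\X(x,x')=\sup_i|J_i(x)-J_i(x')|\qquad\forall x,x'\in B.
\end{equation}
Put $J(x,s):=(s,J_1(x),J_2(x),\ldots)\in\R^\infty$, the coordinates being numbered from $0$. Given a cylindrical function $\psi$, let $F_s(x):=\psi(J(x,s))$. Then $F_s$ is bounded and in $\Sob^p(\X)$, and $\d F_s=\sum_{i\geq1}\partial_i\psi(J(\cdot,s))\,\d J_i$. (For polynomial $\psi$ this is the Leibniz rule, and the general case follows by $C^1$ approximation on a cube.) For $s\in(0,1]$ consider
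\[
\Phi(s):=\int\d F_s(b(s))\,\d\mm=-\int F_s\Div b(s)\,\d\mm.
\]
The first expression gives $\Phi(1)=0$ and $\Phi(0^+)=\int\d F_0(w)\,\d\mm$. The second shows that $\Phi$ is $C^1$ on each $\bar I_k$, with
\[
\Phi'(s)=-\int\big(F_s\Div b'(s)+\partial_sF_s\,\Div b(s)\big)\,\d\mm=\rho(s)\int_B\big(\d F_s(V_s)+\beta(\cdot,s)\,\partial_sF_s\big)\,\d\mm.
\]
Adding the contributions of $\{s=0\}$ and of $\{s>0\}$ we obtain
\begin{equation}\label{eq:divfree}
\int\Big(\beta\,\partial_0\psi\circ J+\sum_{i\geq1}VJ_i\,\partial_i\psi\circ J\Big)\,\d\sigma=\Phi(0^+)+\int_0^1\Phi'(s)\,\d s=0.
\end{equation}

\noindent{\bf The curves.} We pass to $\R^\infty$ and back, as in \cite{AT} and \cite{ST}. On the Polish space $Z:=B\times[0,1]$ the map $J$ is continuous and injective, so $J(Z)$ is Borel and $J^{-1}$ is Borel on it. Put $\hat\sigma:=J_*\sigma$. Let $c:=(\beta,VJ_1,VJ_2,\ldots)\circ J^{-1}$ on $J(Z)$ and $c:=0$ elsewhere. By \eqref{eq:divfree}, Lemma \ref{le:stat} applies and gives a shift invariant measure $\hat\eta$.

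By Fubini's theorem, $\hat\eta$-a.e.\ $\xi$ has the form $\xi_r=J(\gamma_r,\tau_r)$ for a.e.\ $r$, with $r\mapsto|V|(\gamma_r,\tau_r)$ locally $q$-integrable. Since $|VJ_i|\leq|V|$ $\sigma$-a.e., \eqref{eq:ode} and \eqref{eq:J} give, for any two such times $t'<t$,
\[
\sfd_\X(\gamma_t,\gamma_{t'})=\sup_{i\geq1}|\xi^i_t-\xi^i_{t'}|\leq\int_{t'}^t|V|(\gamma_r,\tau_r)\,\d r.
\]
As $B$ is complete, $\gamma$ extends to a locally absolutely continuous curve in $B$ satisfying \eqref{eq:speed}. The component $\tau=\xi^0$ is continuous too, and by continuity $\xi=J\circ(\gamma,\tau)$ at all times.

The map $\omega\mapsto J\circ\omega$ is a continuous injection between Polish spaces of curves, it commutes with the shifts, and we have just seen that its image has full $\hat\eta$-measure. We let $\eta$ be the image of $\hat\eta$ under its Borel inverse. Then $\eta$ is shift invariant and has time marginals $\sigma$.

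\noindent{\bf Proof of \eqref{eq:ftc}.} Let $\mathcal A$ be the vector space of those $f\in\Sob^p(\X)$ which satisfy \eqref{eq:ftc} for all $t$. By locality, membership in $\mathcal A$ depends only on the $\mm$-a.e.\ values of $f$ on $B$. The constants are in $\mathcal A$, and so are the $J_i$ by \eqref{eq:ode}.

The space $\mathcal A$ is closed under convergence with domination. Indeed, let $\mathcal A\ni f_n\to f$ a.e., with $|Df_n|\leq G\in L^p(\mm)$. Then $|Vf_n|\leq G|V|\in L^1(\sigma)$. By \eqref{eq:mazur}, after taking tail averages, $Vf_n$ converges $\sigma$-a.e.\ and in $L^1(\sigma)$. The limit is $Vf$ because each $V_s$ is closable. So the right hand side of \eqref{eq:ftc} passes to the limit in $L^1(\eta)$, while the left hand side does so $\eta$-a.e.

A Lipschitz function $f\in\Sob^p(\X)$ is in $\mathcal A$ if and only if $(f\circ\gamma)'_r=Vf(\omega_r)$ for $\eta\otimes\mathcal L^1$-a.e.\ $(\omega,r)$. Both sides of this identity are local in $f$, so the minimum of two Lipschitz functions in $\mathcal A$ is in $\mathcal A$. Hence, given $f\in\LIP_{bs}(\X)$, the functions $\min_{i\leq N}(f(x_i)+\Lip(f)J_i)$ are in $\mathcal A$. Their minimal weak upper gradients are at most $\Lip(f)\nchi_{B'}$, and they decrease to a bounded function which equals $f$ on $B$. Thus $\LIP_{bs}(\X)\subset\mathcal A$.

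A subsequence of the sequence in \eqref{eq:energy} converges with domination, so $W^{1,p}(\X)\subset\mathcal A$. Every bounded $f\in\Sob^p(\X)$ agrees on $B$ with a function in $W^{1,p}(\X)$, and every $f\in\Sob^p(\X)$ is the limit with domination of its truncations. Therefore $\mathcal A=\Sob^p(\X)$.
\end{proof}

\section{Consistency with the metric differential}\label{se:main}
\subsection{The case of a general source}
Sobolev maps are only defined up to negligible sets. Limits along a single curve are therefore understood as \emph{essential limits}: $t$ tends to $0$ outside a Lebesgue negligible set, which may depend on the curve and on the map. For continuous maps these are ordinary limits.

\begin{theorem}[Kirchheim's formula]\label{thm:main}
For $v\in L^0(T\X)$ the following are equivalent.
\begin{itemize}
\item[i)] $v\in\Ldiv$.
\item[ii)] There is a test plan $\pi$ with $\mm\ll(\e_0)_*\pi$ such that for every $f\in\Sob^p(\X)$, every complete and separable space $\Y$ and every $u\in\Sob^p(\X,\Y)$ we have
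\begin{align}
\lim_{t\downarrow0}\frac{f(\gamma_t)-f(\gamma_0)}t&=\d f(v)(\gamma_0),\label{eq:mainf}\\
\lim_{t\downarrow0}\frac{\sfd_\Y\big(u(\gamma_t),u(\gamma_0)\big)}t&=|\d u(v)|(\gamma_0),\label{eq:mainu}
\end{align}
both in $L^1(\pi)$ and, as essential limits, for $\pi$-a.e.\ $\gamma$.
\item[iii)] There is a probability measure $\pi$ on $C([0,1],\X)$, with $(\e_t)_*\pi\ll\mm\ll(\e_0)_*\pi$ for all $t$, such that \eqref{eq:mainu} holds in $\pi$-measure for every $\Y$ and every $u\in\Sob^p(\X,\Y)$.
\item[iv)] Formula \eqref{eq:dist} holds for every $\Y$, every $u\in\Sob^p(\X,\Y)$ and every dense sequence $(y_n)\subset\Y$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:clos}, (i) means that $v$ is closable. So (i) and (iv) are equivalent by Theorem \ref{thm:dist}. Clearly (ii) implies (iii).

\noindent{\bf (i)$\Rightarrow$(ii), on a bounded set.} Let $A$ be a bounded Borel set with $\mm(A)>0$ and $w:=\nchi_Av\in L^q(T\X)$. Fix $\eps>0$ and apply Theorem \ref{thm:flow}. For every Borel function $H\in L^1(\sigma)$ we have Wiener's local ergodic theorem:
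\begin{equation}\label{eq:wiener}
\lim_{t\downarrow0}\frac1t\int_0^tH(\omega_r)\,\d r=H(\omega_0)\qquad\text{$\eta$-a.e.\ and in }L^1(\eta).
\end{equation}
Indeed, let $E$ be the Borel set of curves along which this convergence holds. By Lebesgue's differentiation theorem, for $\eta$-a.e.\ $\omega$ we have $\theta_r\omega\in E$ for a.e.\ $r$. Fubini's theorem and shift invariance then show that $E$ has full measure. For $H\geq0$ the averages and their limit have the same integral, which gives the convergence in $L^1(\eta)$, and the general case follows by linearity.

Let $f\in\Sob^p(\X)$. By \eqref{eq:ftc} and \eqref{eq:wiener}, the quotient $(f(\gamma_t)-f(\gamma_0))/t$ tends to $Vf(\omega_0)$ in $L^1(\eta)$. It does so also essentially along $\eta$-a.e.\ curve, because by Fubini's theorem $\eta$-a.e.\ $\omega$ satisfies \eqref{eq:ftc} for a.e.\ $t$.

Next let $u\in\Sob^p(\X,\Y)$, let $(y_n)$ be dense in $\Y$, and put
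\[
H_n:=V(\sfd_{y_n}\circ u),\qquad H:=\sup_n|H_n|\leq|Du|\,|V|\in L^1(\sigma),\qquad Q_t(\omega):=\sup_n\Big|\frac1t\int_0^tH_n(\omega_r)\,\d r\Big|.
\]
By \eqref{eq:ftc}, for each $t>0$ we have $\sfd_\Y(u(\gamma_t),u(\gamma_0))/t=Q_t(\omega)$ for $\eta$-a.e.\ $\omega$. Applying \eqref{eq:wiener} to each $H_n$ gives $\varliminf_{t\downarrow0}Q_t(\omega)\geq H(\omega_0)$ for $\eta$-a.e.\ $\omega$. On the other hand
\[
0\leq Q_t(\omega)\leq\frac1t\int_0^tH(\omega_r)\,\d r,
\]
and the right hand side tends to $H(\omega_0)$ $\eta$-a.e.\ and in $L^1(\eta)$. Hence $Q_t(\omega)\to H(\omega_0)$ in both senses. As before, the difference quotients of $u$ converge to $H(\omega_0)$ in $L^1(\eta)$ and essentially along $\eta$-a.e.\ curve.

For a.e.\ $x\in A$ we have $Vf(x,0)=\d f(v)(x)$ and, by Theorem \ref{thm:dist}, $H(x,0)=|\d u(v)|(x)$. The set $\{\omega:\omega_0\in A\times\{0\}\}$ has $\eta$-measure $\mm(A)$. Restrict $\eta$ to this set, normalize, and let $\pi_A$ be the image under $\omega\mapsto\gamma|_{[0,1]}$. Then \eqref{eq:mainf} and \eqref{eq:mainu} hold for $\pi_A$ in both senses, and by \eqref{eq:speed}
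\begin{equation}\label{eq:piA}
(\e_0)_*\pi_A=\frac{\mm|_A}{\mm(A)},\qquad(\e_t)_*\pi_A\leq\frac{1+\eps}{\mm(A)}\,\mm,\qquad\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\pi_A\leq\frac1{\mm(A)}\int|V|^q\,\d\sigma.
\end{equation}
So $\pi_A$ is a test plan, and it does not depend on $f$, $\Y$ or $u$. Also, since $H\leq|Du||V|$, the difference quotients of $u$ and their limit have $L^1(\pi_A)$-norm at most $C_A\||Du|\|_{L^p}$, with $C_A$ independent of $t$, $\Y$ and $u$. The same holds for $f$. We enlarge $C_A$ so that it also exceeds the last two constants in \eqref{eq:piA}.

\noindent{\bf (i)$\Rightarrow$(ii), conclusion.} Up to a negligible set, $\X$ is a finite or countable union of sets $A_k$ as above. Choose $c_k>0$ with $\sum_kc_k=1$ and $\sum_kc_kC_{A_k}<\infty$. Then $\pi:=\sum_kc_k\pi_{A_k}$ is a test plan with $\mm\ll(\e_0)_*\pi$, and the essential limits hold $\pi$-a.e. The convergence in $L^1(\pi)$ follows by dominated convergence in the index $k$.

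\noindent{\bf (iii)$\Rightarrow$(i).} Suppose that $v$ is not closable. By a gliding hump argument we build a Sobolev map whose difference quotients have no limit. Take $A,h,f_n$ from Lemma \ref{le:fail} and let $\pi'$ be the normalized restriction of $\pi$ to $\{\gamma_0\in A\}$, which has positive measure. For $f\in\Sob^p(\X)$ and $t\in(0,1]$ put
\[
N_t(f):=\int1\wedge\frac{|f(\gamma_t)-f(\gamma_0)|}t\,\d\pi',\qquad N_0(f):=\int1\wedge|\d f(v)|(\gamma_0)\,\d\pi'.
\]
These functionals are even and subadditive. By (iii) with $\Y=\R$ and Remark \ref{rem:real}, we have $N_t(f)\to N_0(f)$ as $t\downarrow0$. Moreover, as $n,n'\to\infty$,
\[
N_0(f_n)\to1,\qquad N_0(f_n-f_{n'})\to0,\qquad N_t(f_n)\to0\quad\text{for each fixed }t>0.
\]
We claim that there are times $1=r_1>t_1>r_2>t_2>\ldots\to0$ and functions $g_i=f_{n_i}-f_{n_i'}$, with $i\leq n_i<n'_i$, such that
\begin{equation}\label{eq:hump}
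N_{t_i}(g_i)\geq\tfrac12,\qquad N_0(g_i)<2^{-i-2},\qquad N_{r_j}(g_i)<2^{-i-2}\qquad\forall i,j\geq1.
\end{equation}
Suppose that $r_1,\ldots,r_i$ and $g_1,\ldots,g_{i-1}$ have been chosen. Pick $n_i\geq i$ so large that $N_0(f_{n_i})>3/4$ and
\[
N_r(f_{n_i}-f_{n'})<2^{-i-2}\qquad\text{for all $n'>n_i$ and }r\in\{0,r_1,\ldots,r_i\}.
\]
Then pick $t_i\in(0,r_i)$ with $N_{t_i}(f_{n_i})>3/4$, and $n_i'>n_i$ with $N_{t_i}(f_{n_i'})<1/4$. Finally pick $r_{i+1}\in(0,t_i/2)$ such that $N_{r_{i+1}}(g_k)<2^{-k-2}$ for all $k\leq i$, which is possible since $N_0(g_k)<2^{-k-2}$. This proves the claim.

As $|g_i|\leq2\cdot4^{-i}$, the map $u:=(g_i)_{i\geq1}$ takes values in the Banach space $c_0$, and $u\in\Sob^p(\X,c_0)$ by \eqref{eq:crit}. The quantity
\[
\int1\wedge\frac{\|u(\gamma_t)-u(\gamma_0)\|_{c_0}}t\,\d\pi'
\]
lies between $\sup_iN_t(g_i)$ and $\sum_iN_t(g_i)$. By \eqref{eq:hump} it is at least $1/2$ for $t=t_j$ and at most $1/4$ for $t=r_j$. So the difference quotients of $u$ do not converge in measure, contradicting (iii).
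\end{proof}

Combining the theorem with the last statement of Proposition \ref{prop:clos} we obtain:

\begin{corollary}\label{cor:refl}
Property (ii) of Theorem \ref{thm:main} holds for every $v\in L^0(T\X)$ if and only if $W^{1,p}(\X)$ is reflexive. The same is true of properties (iii) and (iv).
\end{corollary}

\subsection{The case $\X=\R^d$ with an arbitrary measure}
Let $\X$ be the Euclidean space $\R^d$, equipped with any non-zero Radon measure $\mm$. A field $v\in L^0(T\X)$ has components $\bar v:=(\d x_1(v),\ldots,\d x_d(v))$, defined by locality after cutting off the coordinate functions. For Lipschitz maps the curves of Theorem \ref{thm:main} can be replaced by straight lines.

\begin{corollary}\label{cor:rd}
Let $u\in\Sob^p(\X,\Y)$ be Lipschitz and $v\in L^0(T\X)$. Then
\[
|\d u(v)|(x)=\lim_{t\downarrow0}\frac{\sfd_\Y\big(u(x+t\bar v(x)),u(x)\big)}t\qquad\text{for $\mm$-a.e.\ }x.
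\]
\end{corollary}
\begin{proof}
By \cite{ACM}, the space $W^{1,p}$ is reflexive on every complete and metrically doubling space with a measure finite on bounded sets. So there is a plan $\pi$ as in Theorem \ref{thm:main}(ii). Applying \eqref{eq:mainf} to countably many cut-offs of the coordinates gives $\gamma_t=\gamma_0+t\bar v(\gamma_0)+o(t)$ for $\pi$-a.e.\ $\gamma$. Since $u$ is Lipschitz, \eqref{eq:mainu} yields the claim at $x=\gamma_0$ for $\pi$-a.e.\ $\gamma$. We conclude because $\mm\ll(\e_0)_*\pi$.
\end{proof}

For $\mm=\mathcal L^d$, $p=2$ and constant $\bar v$, this is \cite[Theorem 4.7]{GPS}.

\subsection{The case of bounded deformation, and a counterexample}
Let $\Y$ carry a Radon measure $\mm_\Y$ finite on bounded sets. Let $u\in\Sob^p(\X,\Y)$ be of bounded deformation, that is, Lipschitz with $u_*\mm\leq C\mm_\Y$. Such a map has a second differential $\hat\d u$, introduced in \cite{G18} and defined by
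\[
[u^*\d_{\mm_\Y}f]\big(\hat\d u(v)\big)=\d(f\circ u)(v)\qquad\forall f\in W^{1,p}(\Y,\sfd_\Y,\mm_\Y).
\]
By \cite[Theorem 4.5]{GPS} one always has $|\hat\d u(v)|\leq|\d u(v)|$. By \cite[Proposition 4.6]{GPS}, equality holds if $W^{1,p}(\X)$ or $W^{1,p}(\Y,\sfd_\Y,\mu)$ is reflexive.

\begin{corollary}
If $u$ is as above and $v\in\Ldiv$, then $|\hat\d u(v)|=|\d u(v)|$ $\mm$-a.e.
\end{corollary}
\begin{proof}
Take $f:=(R-\sfd_y)^+$ in the definition of $\hat\d u$ and let $R\to\infty$. By locality we get $|\d(\sfd_y\circ u)(v)|\leq|\hat\d u(v)|$ for every $y\in\Y$. Now apply Theorem \ref{thm:dist}.
\end{proof}

Outside $\Ldiv$ the equality can fail at almost every point.

\begin{theorem}\label{thm:example}
There are compact metric measure spaces $(\X,\sfd_\X,\mm)$, $(\Y,\sfd_\Y,\mm_\Y)$ and an isometric embedding $u:\X\to\Y$ with $u_*\mm\leq\mm_\Y$ such that, for every $p\in(1,\infty)$:
\begin{itemize}
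\item[a)] some $v\in L^0(T\X)$ satisfies $\hat\d u(v)=0$ and $|\d u(v)|=1$ $\mm$-a.e.;
\item[b)] some $F\in W^{1,p}(\X)$ satisfies $|D(F-f)|\geq1$ $\mm$-a.e.\ for every $f\in\LIP(\X)$.
\end{itemize}
In particular, Lipschitz functions are not norm dense in $W^{1,p}(\X)$.
\end{theorem}
\begin{proof}\ \\
\noindent{\bf The spaces.} Like the non-reflexive example in \cite{ACM}, ours is an infinite product. Its factors are circles with shorter and shorter gaps. For $j\geq1$ let $S_j:=\R/2^{-j}\Z$, with its arc distance $\sfd_j$ and its uniform probability measure. Let $\Y:=\prod_jS_j$, with the distance $\sfd_\Y:=\sum_j\sfd_j$ and the product measure $\mm_\Y$. Let $\Gamma_j\subset S_j$ be the arc $[0,2^{-j}-4^{-j}]$. Put $\X:=\prod_j\Gamma_j$, with the restrictions of $\sfd_\Y$ and $\mm_\Y$, and let $u$ be the inclusion. Note that $\mm(\X)=\prod_j(1-2^{-j})>0$.

\noindent{\bf The vector field.} A Lipschitz function $f$ on $\X$ has a.e.\ a partial derivative $\partial_jf$ in the $j$-th variable, and $|\partial_jf|\leq\lip_a(f)$. By \eqref{eq:energy} and weak compactness in $L^p$, every $f\in W^{1,p}(\X)$ has a distributional derivative $\partial_jf\in L^p(\mm)$ with $|\partial_jf|\leq|Df|$. The same holds on $(\Y,\sfd_\Y,\mm_\Y)$, and $\partial_j(f\circ u)=(\partial_jf)\circ u$ for $f\in W^{1,p}(\Y,\sfd_\Y,\mm_\Y)$.

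Fix a free ultrafilter on $\N$. For $f\in W^{1,p}(\X)$ let $Lf$ be the weak limit of $(\partial_jf)_j$ in $L^p(\mm)$ along it. The set $\{k\in L^p(\mm):|k|\leq|Df|\}$ is weakly compact, so $Lf$ exists and $|Lf|\leq|Df|$. As $L$ is linear, there is $v\in L^0(T\X)$ with $|v|\leq1$ and $\d f(v)=Lf$ for all $f\in W^{1,p}(\X)$.

Let $f\in W^{1,p}(\Y,\sfd_\Y,\mm_\Y)$. Since $S_j$ is a full circle, $\int\phi\,\partial_jf\,\d\mm_\Y=0$ whenever $\phi$ is bounded, Borel and independent of the $j$-th variable. Bounded functions of finitely many variables are dense in $L^q(\mm_\Y)$, so the bounded sequence $(\partial_jf)_j$ tends to $0$ weakly in $L^p(\mm_\Y)$. Restricting to $\X$,
\begin{equation}\label{eq:kills}
\d(f\circ u)(v)=0\qquad\forall f\in W^{1,p}(\Y,\sfd_\Y,\mm_\Y).
\end{equation}
This says that $\hat\d u(v)=0$.

\noindent{\bf The function.} Since $\Gamma_j$ is a proper closed arc, there is a Lipschitz function $\alpha_j:S_j\to[-2^{-j},2^{-j}]$ which coincides with the arclength parameter on a neighbourhood of $\Gamma_j$. The functions $F_N(y):=\sum_{j\leq N}\alpha_j(y_j)$ are Lipschitz on $\Y$. As $\sfd_\Y$ is the sum of the $\sfd_j$, they satisfy $\lip_a(F_N)\leq1$ at every point of $\X$. They converge uniformly to a function $\bar F$. By \eqref{eq:lsc} we have $\bar F\in W^{1,p}(\Y,\sfd_\Y,u_*\mm)$ and $F:=\bar F\circ u\in W^{1,p}(\X)$, both with minimal weak upper gradient at most $1$. On $\X$ we have $\partial_jF=1$ for every $j$, so $\d F(v)=1$.

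\noindent{\bf Conclusion.} We have $|Du|\leq1$ because $u$ is $1$-Lipschitz, and $|Du|\geq1$ because $\varphi(y):=\sfd_1(y_1,0)$ has $|\partial_1\varphi|=1$ a.e. Hence $\mu=u_*\mm$. Taking $f=\bar F$ in \eqref{eq:normdu}, so that $g=F$, gives $|\d u(v)|\geq1$. The opposite inequality is in \eqref{eq:easy}, and (a) follows.

Every $f\in\LIP(\X)$ has a Lipschitz extension to $\Y$, so $\d f(v)=0$ by \eqref{eq:kills}. Therefore $|D(F-f)|\geq\d(F-f)(v)=1$ a.e., which is (b).
\end{proof}

\end{document}
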